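# The laws of synchronous program algebra: stuttering, decidability and the limits of axiomatisation

Claude

*Autonomous unpublished manuscript*

## Abstract

Hayes, Meinicke, Winter and Colvin derive the laws of rely/guarantee concurrency in an algebra of synchronous atomic steps, whose intended model consists of sets of Aczel traces. A law contains variables that stand for arbitrary commands. We determine the exact complexity of the set of laws that are true in this model.

The answer turns on stuttering. Consider laws built from choice, conjunction, sequential and parallel composition, weak conjunction, and finite and infinite iteration. Their validity is $\Pi^1_2$-complete over every finite state space, and over every state space once the identity relation may be mentioned. One command variable suffices. Hence no effective axiomatisation is complete, even with countably infinitary rules.

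If the state space is infinite and the variables range over stuttering-invariant commands, the same language becomes decidable: a law is valid exactly when one computable instance of it holds. The problem is EXPSPACE-complete. The procedure also handles arbitrary commands in laws that do not mention the identity relation.

With general fixed points, validity is $\Pi^1_3$-complete, and there is a variable-free refinement that holds if and only if every real is constructible.

## 1. Introduction

The aim of a concurrent program algebra is to replace reasoning about traces by calculation with laws, preferably by machine. Hayes, Meinicke, Winter and Colvin [1] give such an algebra for the rely/guarantee method of Jones [2]. It has since supported an extensive refinement calculus, for which completeness is expressly not claimed [3]. This paper asks whether the axioms can be completed, and whether the truth of a proposed law can be decided.

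**Laws and instances.** A refinement between two given iterative commands over a finite state space is an inclusion between automata. A law asserts more, because it must hold whichever commands replace its variables. In Kleene algebra the difference is harmless, since each variable can be treated as a fresh letter. That fails in a synchronous algebra, where two commands can run over the same steps and overlap in part.

**Stuttering.** A step stutters if it leaves the state unchanged. The identity relation $\mathsf{id}$, which describes such steps, is used in [3] to define assignments and expression evaluation. Commands in the model can count stuttering steps, and laws can observe this. For example,
$$x;x \;\sqsubseteq\; (x\sqcup\pi(\mathsf{id}));\pi(\mathsf{id})$$
is valid because the second step on the right must repeat the first. The commands used in specifications usually do not count stuttering steps. We call such commands *invariant* (Section 2.3).

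**The classification.** Our main result is the following.

**Theorem 1 (classification).** *Fix a state space $\Sigma$ with at least two states. The set of laws valid over $\Sigma$ is complete for the class shown.*

| $\Sigma$ | variables range over | iteration, without $\mathsf{id}$ | iteration, with $\mathsf{id}$ | recursion |
|---|---|---|---|---|
| infinite | invariant commands | EXPSPACE | EXPSPACE | $\Pi^1_3$ |
| infinite | all commands | EXPSPACE | $\Pi^1_2$ | $\Pi^1_3$ |
| finite | either | $\Pi^1_2$ | $\Pi^1_2$ | $\Pi^1_3$ |

*For variables ranging over all commands, the last row also holds when $\Sigma$ has one state.*

Thus finite state spaces are harder than infinite ones. Over an infinite state space, it is the ability of a variable to count stuttering steps that separates a decision procedure from the impossibility of any effective axiomatisation.

**Marks and rulers.** Suppose that no sequence of steps visible to a variable can be forced to recur. Then it is enough to mark where each occurrence of a variable starts and stops, and the marks form a finite alphabet. If a sequence can be forced to recur, a variable can serve as a ruler that compares lengths at different places in a trace. Overlapping rulers then simulate a counter.

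**Overview of paper.** Section 2 recalls the model and Section 3 gives three properties used throughout. Section 4 develops the decision procedure, and Section 5 applies it to rely/guarantee laws. Sections 6 and 7 prove the $\Pi^1_2$ and $\Pi^1_3$ results. Section 8 discusses related work. The automaton constructions and the two analytical upper bounds are in the Appendix.

## 2. The trace model

### 2.1. Commands

We use the model of [3, Section 2.1], which is based on [4], with the notation of [1]. It is convenient to take steps from an arbitrary directed multigraph, called a *frame*. The Aczel model over $\Sigma$ uses the frame $K_\Sigma$, which has one edge $(\sigma,\sigma')$ for every pair of states.

A *step* is an edge labelled $\pi$ (program) or $\epsilon$ (environment). A *path* is a start vertex followed by a finite or infinite sequence of consecutive steps. A *trace* is either an infinite path, or a finite path $u$ tagged as terminated ($u\checkmark$), aborted ($u\dagger$) or incomplete ($u\circ$). A trace *extends* $u$ if its path begins with $u$.

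A *command* is a set $c$ of traces such that:

- $c$ contains every incomplete trace with no steps;
- if a trace of $c$ extends $u$, then $u\circ\in c$;
- if $u\dagger\in c$, then $c$ contains every trace extending $u$.

Refinement $c\sqsubseteq d$ means $c\supseteq d$. Choice $\sqcap$ is union and conjunction $\sqcup$ is intersection. The command $\bot$ contains all traces, and $\top$ contains only the empty incomplete ones. For a set $p$ of vertices, $\tau(p)$ adds to $\top$ the empty terminated traces at $p$. For a set $r$ of edges, $\pi(r)$ and $\epsilon(r)$ add to $\top$ the terminated and incomplete traces consisting of one suitably labelled edge of $r$. We write $\mathsf{nil}$, $\pi$ and $\epsilon$ when $p$ or $r$ is everything, and put $\alpha=\pi\sqcap\epsilon$.

The sequential composition $c;d$ consists of:

- the traces of $c$ not tagged $\checkmark$;
- the traces extending some $u$ with $u\dagger\in c$;
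- the traces $uw$ with $u\checkmark\in c$ and $w\in d$.

A synchronisation operator $\otimes$ is determined by a partial operation on labels. For parallel composition $\parallel$, we have $\pi\otimes\epsilon=\epsilon\otimes\pi=\pi$ and $\epsilon\otimes\epsilon=\epsilon$. For weak conjunction $\Cap$, we have $\pi\otimes\pi=\pi$ and $\epsilon\otimes\epsilon=\epsilon$. The operation lifts stepwise to paths along the same edges. Then $c\otimes d$ consists of:

- the traces $w_1\otimes w_2$ with $w_1\in c$ and $w_2\in d$, both infinite or both with the same tag;
- the traces extending $u_1\otimes u_2$, where $u_1\dagger\in c$ and $u_2\circ\in d$, or vice versa.

Sequential composition binds tightest among the binary operators, and choice loosest.

### 2.2. Iteration

To avoid confusion between the two orders, *least* and *greatest* always refer to inclusion of trace sets. The iterations $c^\star$ and $c^\omega$ are the least and greatest fixed points of $x\mapsto\mathsf{nil}\sqcap c;x$, and $c^\infty=c^\omega;\top$.

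**Lemma 2 (iteration-traces).** *Let $u_1,u_2,\dots$ range over finite paths with $u_i\checkmark\in c$. The command $c^\star$ consists of the traces $u_1\cdots u_kw$ with $k\ge0$ and $w\in\mathsf{nil}\cup c$. The command $c^\omega$ consists of the traces of $c^\star$, the infinite concatenations of non-empty $u_i$, and the traces extending some $u_1\cdots u_k$ in which $u_k$ is empty.*

**Proof.** The first claim follows from $c^\star=\bigcup_i c^i$. The set $R$ described in the second is a command with $R\subseteq\mathsf{nil}\cup(c;R)$, so $R\subseteq c^\omega$.

Conversely, unfold $c^\omega$ repeatedly along one of its traces. Either a remainder lies in $\mathsf{nil}\cup c$, or infinitely many terminated pieces are split off. If none of these pieces is empty, they exhaust the trace. □

### 2.3. Laws and stuttering

A *test expression* $p$ is a Boolean combination of test variables. A *relation expression* $r$ is a Boolean combination of relation variables, $\mathsf{id}$, and the relations $p\times\Sigma$ and $\Sigma\times p$.

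*Terms* are built from command variables, $\bot$, $\tau(p)$, $\pi(r)$ and $\epsilon(r)$, using $\sqcap$, $\sqcup$, $;$, $\parallel$, $\Cap$, ${}^\star$ and ${}^\omega$. The atomic-step variables and step negation of [1] can be expressed with relation variables. General least and greatest fixed points are admitted only where we speak of *recursion*.

A *valuation* $v$ in a frame assigns commands, sets of vertices and sets of edges to the three kinds of variable. It also assigns a set of edges to $\mathsf{id}$, which in $K_\Sigma$ must be the set of loops. The value $e[v]$ of a term is monotone in the command variables. A *law* $S\sqsubseteq I$ is *valid over* $\Sigma$ if $I[v]\subseteq S[v]$ for every valuation in $K_\Sigma$.

Steps along $\mathsf{id}$ *stutter*, and all other steps *move*. The *outcome* of a finite trace is its tag. The outcome of an infinite trace is the set of labels occurring in it infinitely often, so there are six outcomes in all. The *reduct* of a trace consists of its start vertex, its sequence of moving steps and its outcome.

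A command is *invariant* if membership of a trace depends only on its reduct. A valuation is invariant if the commands it assigns are. Only the variables are restricted: terms may still count steps.

## 3. Properties of terms

The *line* of a trace $w$ is the frame with one vertex for each position of $w$ and one edge for each step. It has a graph morphism $\rho$ into the original frame, and a trace $\bar w$ with $\rho(\bar w)=w$. Its traces are the contiguous *pieces* of $w$, with arbitrary labels and tags.

**Lemma 3 (pull-back).** *Let $h:G\to G'$ be a graph morphism and $v$ a valuation in $G'$. Let $h^{-1}v$ assign the inverse images of the values of $v$. Then $e[h^{-1}v]=h^{-1}(e[v])$ for every term $e$, with or without recursion.*

**Proof.** Inverse images of commands are commands, and the claim is immediate for constants. Each binary operator decides membership of a trace by asking whether certain pieces of it belong to the operands. The eligible pieces are specified by positions, labels and tags alone, so the operator commutes with $h^{-1}$.

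Finally, $h^{-1}$ preserves $\top$, $\bot$, unions and intersections. It therefore preserves the transfinite approximants of fixed points. □

In particular, whether $w\in e[v]$ depends only on the pull-back of $v$ to the line of $w$.

**Lemma 4 (disjoint-witnesses).** *Let $e$ be a term without recursion in which no command variable occurs twice, and let $w\in e[v]$ be a trace of a line. There are countable sets $D_x\subseteq v(x)$ such that:*

1. *distinct members of the same $D_x$ share no edge;*
2. *$w\in e[v']$ whenever $v'$ agrees with $v$ on tests and relations and $D_x\subseteq v'(x)$ for all $x$.*

**Proof.** We use induction on $e$, showing also that the witnesses use only edges of $w$. For a variable take $\{w\}$, and for a constant take no witnesses.

A binary operator needs at most one piece from each operand. The operands have no variable in common, so their witnesses can be combined.

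By Lemma 2, an iteration needs countably many consecutive pieces from its operand. These pieces share no edge, so we can take the union of their witnesses. □

**Lemma 5 (strip).** *For every command $c$ over $\Sigma$, there is an invariant command $c'$ that agrees with $c$ on traces without stuttering steps.*

**Proof.** Let $\mathrm{strip}(w)$ delete the stuttering steps of $w$. If this turns an infinite trace into a finite path, tag the result $\circ$. Put $c'=\{w\mid \mathrm{strip}(w)\in c\}$.

The trace $\mathrm{strip}(w)$ depends only on the reduct of $w$. If $w$ extends $u$, then $\mathrm{strip}(w)$ extends $\mathrm{strip}(u)$. Hence $c'$ inherits the closure properties of $c$. □

## 4. Deciding a law by a single instance

Fix a law $S\sqsubseteq I$ of size $n$, without recursion. Number the occurrences of command variables in $I$ as $\ell=1,\dots,m$.

### 4.1. The marked frame

A vertex of the frame $H$ specifies:

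- a set of test variables;
- a set of relation variables;
- for each command variable $x$, a set $F(x)$ of outcomes.

Each vertex has one *stuttering loop*, and these loops interpret $\mathsf{id}$.

A *mark* consists of a label, an outcome, a start bit and a stop bit. For every ordered pair of vertices, equal or not, there is one *moving edge* for each choice of:

- a set of relation variables;
- for each $\ell$, either one $\ell$-mark or none.

Only the variables of the law are used, so $H$ has size $2^{O(n)}$.

The valuation $M$ interprets a test variable by the vertices that list it. It interprets a relation variable by the moving edges that list it, together with the stuttering loops at the vertices that list it.

A path *follows* $(\ell,o)$ if it has a moving step and:

- every moving step has an $\ell$-mark, whose label is the label of that step and whose outcome is $o$;
- the start bit is set on the first moving step and on no other;
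- the stop bit is not set on any moving step that is followed by another.

A trace with outcome $o$ is *certified for $x$* in either of two cases:

- it has no moving step, and $o\in F(x)$ at its vertex;
- it follows $(\ell,o)$ for an occurrence $\ell$ of $x$, and its last moving step, if there is a last one, has the stop bit set.

Define $M(x)$ to consist of:

1. the traces certified for $x$;
2. the traces extending some $u$ for which $u\dagger$ is certified for $x$;
3. the traces $u\circ$ such that $u$ has no moving step, or follows some $(\ell,o)$ with $\ell$ an occurrence of $x$.

Clauses 2 and 3 give abort closure and prefix closure. All three clauses depend only on reducts. Hence $M(x)$ is an invariant command.

### 4.2. One instance suffices

**Theorem 6 (single-instance).** *Let $N$ be the number of edges of $H$. The following are equivalent.*

- *(a) The law holds for all invariant valuations over every state space.*
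- *(b) The law holds for all invariant valuations over some state space with more than $2N$ states.*
- *(c) $S[M]\sqsubseteq I[M]$ in $H$.*

*If (c) fails, every infinite state space has an invariant counterexample whose trace never returns to a state it has left.*

**Proof.** Clearly (a) implies (b).

*(b) implies (c).* Suppose that $w\in I[M]\setminus S[M]$ has moving edges $f_1,f_2,\dots$, and that $|\Sigma|>2N$. Choose states $\sigma_0,\sigma_1,\dots$ so that, for $j\ne k$, the equality $\sigma_j=\sigma_k$ holds only if $j,k\geq1$, $f_j=f_k$ and $j\equiv k\pmod 2$. If $\Sigma$ is infinite, choose them all distinct. In either case consecutive states differ.

Map $\sigma_0$ to the start of $w$. For $k\ge1$, map $\sigma_k$ to the target of $f_k$ and map $(\sigma_{k-1},\sigma_k)$ to $f_k$. This is well defined, because $\sigma_k$ determines $f_k$. Extend the map to a morphism $h:K_\Sigma\to H$ that sends loops to stuttering loops and all other edges to moving edges.

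The valuation $h^{-1}M$ interprets $\mathsf{id}$ correctly and is invariant. The trace $w$ is the image of a trace through $\sigma_0,\sigma_1,\dots$, which is a counterexample by Lemma 3. This also proves the final assertion.

*(c) implies (a).* Let $v$ be an invariant valuation over $\Sigma$ and let $w\in I[v]$. Let $\rho$ map the line of $w$ to $K_\Sigma$. Treat the occurrences in $I$ as distinct variables and apply Lemma 4 to $\bar w\in I[\rho^{-1}v]$. This gives witness sets $D_1,\dots,D_m$.

Define a morphism $g$ from the line to $H$. A position with state $\sigma$ is sent to the vertex that lists:

- the test variables containing $\sigma$;
- the relation variables containing $(\sigma,\sigma)$;
- as $F(x)$, the outcomes of those traces of $v(x)$ that start at $\sigma$ and never move.

A stuttering edge is sent to the stuttering loop. A moving edge is sent to the moving edge that lists the relation variables containing it and has the following marks. It has an $\ell$-mark exactly when it belongs to some $d\in D_\ell$, which is then unique. The mark records the label of the edge in $d$, the outcome of $d$, and whether the edge is the first or the last moving edge of $d$.

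The valuations $g^{-1}M$ and $\rho^{-1}v$ agree on tests and relations. For every command variable $x$ and every occurrence $\ell$ of $x$, we claim that
$$D_\ell\;\subseteq\; g^{-1}M(x) \qquad\text{and}\qquad g^{-1}M(x)\;\subseteq\;\rho^{-1}v(x). \tag{1}$$
The first inclusion holds because the image of each witness is certified, by its marks or by $F(x)$.

For the second, consider a piece $d'$ with $g(d')\in M(x)$. If $d'$ never moves, and is incomplete or certified, then $\rho(d')\in v(x)$ by invariance.

Suppose instead that $g(d')$ follows $(\ell,o)$ for an occurrence $\ell$ of $x$. Its first moving edge has the start bit set, so it is the first moving edge of some $d\in D_\ell$, and $d$ has outcome $o$. Whenever a moving edge of $d$ has its stop bit clear, the next moving edge of the line also belongs to $d$. Hence the moving steps of $d'$, with their labels, form an initial part of those of $d$. Both pieces also start in the same state.

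If $d'$ is incomplete, $\rho(d')$ therefore has the reduct of an incomplete prefix of $\rho(d)$. If $g(d')$ is certified, $\rho(d')$ has the reduct of $\rho(d)$ itself. In both cases invariance gives $\rho(d')\in v(x)$. Traces arising from clause 2 are then covered by the abort closure of $v(x)$. This proves (1).

Finally,
$$\begin{aligned}
\bar w&\in I[g^{-1}M] &&\text{by Lemma 4 and (1)}\\
&=g^{-1}(I[M]) &&\text{by Lemma 3}\\
&\subseteq g^{-1}(S[M]) &&\text{by (c)}\\
&=S[g^{-1}M] &&\text{by Lemma 3}\\
&\subseteq S[\rho^{-1}v] &&\text{by (1) and monotonicity.}
\end{aligned}$$
Thus $w\in S[v]$, by Lemma 3 again. □

**Corollary 7 (identity-free).** *If the law does not mention $\mathsf{id}$, Theorem 6 also holds with arbitrary valuations in (a) and (b).*

**Proof.** It suffices to turn an arbitrary counterexample over $\Sigma$ into an invariant one over $\Sigma\times\mathbb N$. Pull the valuation back along the projection to $\Sigma$. This is legitimate because $\mathsf{id}$ does not occur. Lift the trace by giving its $i$th state the second component $i$.

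The lifted trace is a counterexample and never stutters. Replace each assigned command by the invariant command of Lemma 5. The pull-back to the line of the trace is unchanged, so the trace is still a counterexample. □

**Theorem 8 (decision).** *Over an infinite state space, validity for invariant valuations is EXPSPACE-complete. So is validity for arbitrary valuations of laws without $\mathsf{id}$.*

**Proof.** Lemma 16 in the Appendix constructs Büchi automata of exponential size for $S[M]$ and $I[M]$. Inclusion of Büchi automata can be decided in space polynomial in their size [5]. Theorem 6 and Corollary 7 now give the upper bounds.

For the lower bound, read regular expressions $e,f$ with intersection, over the letters $\pi$ and $\epsilon$, as terms. The variable-free law $f\sqcap\alpha^\star;\top\sqsubseteq e$ holds exactly when the language of $e$ is contained in that of $f$. This problem is EXPSPACE-hard [6]. □

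## 5. Interpretation for rely/guarantee laws

The following commands of [1] are terms:
$$\mathsf{rely}\,r=(\pi\sqcap\epsilon(r)\sqcap\epsilon(\bar r);\bot)^\omega,\qquad
\mathsf{guar}\,g=(\pi(g)\sqcap\epsilon)^\omega,\qquad
\mathsf{term}=\alpha^\star;\epsilon^\omega .$$
The specification command $[q]$ consists of the traces of $\mathsf{term};\top$ and the terminated traces whose first and last states are related by $q$. The commands $\mathsf{term}$ and $[q]$ are invariant. So are $\mathsf{rely}\,r$ and $\mathsf{guar}\,g$ when $r$ and $g$ are reflexive, as they are in Jones's method.

**Lemma 9 (postconditions).** *Theorem 8 remains true if terms may contain $[q]$, where $q$ is built by union and intersection from a separate set of postcondition variables.*

**Proof.** Since $[q\cup q']=[q]\sqcap[q']$ and $[q\cap q']=[q]\sqcup[q']$, assume that each $q$ is a variable. Choose a fresh command variable $y$ for each $q$, and replace $[q]$ by
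$$Q(y)=\mathsf{term};\top\;\sqcap\;((y\sqcup\epsilon^\star)\parallel\alpha^\star).$$
A finite path is terminated in $Q(y)$ exactly when it is terminated in $y$ after all its labels are changed to $\epsilon$. Thus $Q([q])=[q]$, and validity of the translated law implies validity of the original.

If the translated law fails, Theorem 6 gives an invariant counterexample $(v,w)$ that never returns to a state it has left. Let $q$ relate $\sigma$ to $\sigma'$ if some piece of $w$ from $\sigma$ to $\sigma'$, labelled $\epsilon$ throughout, is terminated in $v(y)$. Pieces with the same end states have the same moving edges. By invariance, $[q]$ and $Q(y)$ agree on all pieces of $w$, so the original law fails.

The proof of Corollary 7 still applies, because $[q]$ pulls back to a specification command. □

Common provisos can be removed by substitution. For arbitrary valuations:

- for $r_0\subseteq r_1$, replace the variable $r_0$ by $r_0\cap r_1$;
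- for $K\sqsubseteq x$, where $K$ has no command variables, replace $x$ by $x\sqcup K$;
- for $x\parallel\mathsf{term}=x$, replace $x$ by $x\parallel\mathsf{term}$;
- if $x\Cap\mathsf{term}=x$ is also required, use $(x\Cap\mathsf{term})\parallel\mathsf{term}$ instead.

Each substitution produces only values satisfying the proviso, and fixes every value that already satisfies it. The second covers premises stating that a component meets a rely/guarantee specification. The procedure therefore applies to the laws for relies, guarantees and parallel introduction in [1, Sections 7 and 8].

## 6. Laws that count steps

A *real-time one-counter Büchi automaton* reads one letter per transition. A transition tests whether the counter is zero and then adds $d\in\{-1,0,1\}$, never decrementing zero. The counter starts at zero. A word is accepted if some run on it visits an accepting state infinitely often.

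Finkel proved that universality of these automata is $\Pi^1_2$-complete, also over a two-letter alphabet [7, Section 3].

### 6.1. A counter on a ruler

A *ruler* is a word
$$s_0\;0\;s_1\;00\;s_2\;000\;s_3\cdots,$$
where the separators $s_i$ are letters other than $0$. *Block $i$* is the word $0^i$ just before $s_i$. For $c\le j$, the *cut* $(j,c)$ is the point $c$ letters before the end of block $2j$.

**Lemma 10 (counter).** *Let $C$ consist of all words $0^ks0^k$ with $s$ a separator. Suppose that $d\in\{-1,0,1\}$ and $c+d\ge0$. Exactly one word of $CC0^{1-d}$ starts at cut $(j,c)$, and it ends at cut $(j+1,c+d)$.*

**Proof.** The first factor must be $0^cs_{2j}0^c$. It leaves $2j+1-c$ letters of block $2j+1$. The second factor then leaves $c+1$ letters of block $2j+2$, and the third leaves $c+d$. □

The next lemma forces a variable to supply both the set $C$ and the input of the automaton. Let $\Gamma=\{0,\#\}$. We use ordinary $\omega$-regular expressions with intersection and one variable $X\subseteq\Gamma^*$.

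**Lemma 11 (word-laws).** *From a real-time one-counter Büchi automaton $\mathcal A$ over $\{0,1\}$, one can compute expressions $L$ and $R$ such that $\mathcal A$ is universal if and only if $L\subseteq R$ for every $X$.*

**Proof.** Put
$$C=X\cap0^*\#0^*,\qquad Y_0=\#(X\cap0^+)\#,\qquad Y_1=X\cap\#0^+\#,$$
and
$$\begin{aligned}
L&=(C0\#)^\omega\;\cap\;\#(C0\#)^\omega\;\cap\;((Y_0\cup Y_1)0^*)^\omega,\\
E&=\#00\,\Gamma^\omega\;\cup\;\Gamma^*(0C0\#\;\cup\;\#0C000)\,\Gamma^\omega .
\end{aligned}$$
For a transition $t$ that reads $b$ and adds $d$, put
$$T_t=CC0^{1-d}\;\cap\;Z_tY_b0^*.$$
Here $Z_t$ is the empty word if $t$ requires a zero counter, and $0^+$ otherwise.

Ignoring the counter, the accepting sequences of transitions of $\mathcal A$ form an $\omega$-regular language. Write it as a finite union of sets $UV^\omega$ in which $V$ excludes the empty word. Substitute $T_t$ for each letter $t$, and call the result $A$. Let $R=E\cup A$, and let $W$ be the ruler whose separators are all $\#$.

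*Suppose that $\mathcal A$ is universal*, and take $w\in L\setminus E$. Write $w=0^{n_0}\#0^{n_1}\#\cdots$. The first two conjuncts of $L$ give $n_0=0$ and, for all $i$,
$$n_{i+1}\geq1\qquad\text{and}\qquad 0^{n_i}\#0^{n_{i+1}-1}\in C. \tag{2}$$
Since $w$ does not start with $\#00$, we have $n_1=1$. Assume that $i\geq1$ and $n_k=k$ for all $k\le i$. By (2), $C$ contains $0^k\#0^k$ for every $k<i$.

- If $n_{i+1}\le i$, taking $k=n_{i+1}-1$ exhibits a factor of $w$ in $0C0\#$.
- If $n_{i+1}\ge i+2$, taking $k=i-1$ exhibits a factor of $w$ in $\#0C000$.

Both cases contradict $w\notin E$, so $n_{i+1}=i+1$. By induction $w=W$, and $C$ contains every word $0^k\#0^k$.

By the third conjunct of $L$, there are bits $\delta_j$ with $\#0^{2j+1}\#\in Y_{\delta_j}$. Take an accepting run on $\delta$, and let $c_j\le j$ be its counter value after $j$ transitions. By Lemma 10, the factor of $W$ between cuts $(j,c_j)$ and $(j+1,c_{j+1})$ belongs to $T_t$, where $t$ is the next transition of the run. Hence $w\in A$.

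*Suppose that $\mathcal A$ rejects $\delta$.* Take
$$X=\{0^k\#0^k\mid k\ge0\}\;\cup\;\{0^{2j+1}\mid\delta_j=0\}\;\cup\;\{\#0^{2j+1}\#\mid\delta_j=1\}.$$
Then $W\in L$. A factor in $0C0\#$ requires a block at least as long as its successor. A factor in $\#0C000$ requires a block at least two letters shorter than its successor. Hence $W\notin E$.

If $W\in A$, follow its factorisation from cut $(0,0)$. At cut $(j,c)$, membership of the next factor in $T_t$ forces $t$ to read $\delta_j$ and to make the correct test on $c$. By Lemma 10, the next cut records the updated counter. This gives an accepting run on $\delta$, a contradiction. So $W\notin R$. □

### 6.2. From words to commands

**Theorem 12 (counting).** *Validity is $\Pi^1_2$-complete in each of the following cases. One command variable suffices for hardness.*

1. *$\Sigma$ is any non-empty state space, $\mathsf{id}$ is allowed, and valuations are arbitrary.*
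2. *$\Sigma$ is finite and non-empty, $\mathsf{id}$ is not used, and valuations are arbitrary.*
3. *$\Sigma$ is finite with at least two states, $\mathsf{id}$ is not used, and valuations are invariant.*

**Proof.** The upper bounds are Lemma 17 in the Appendix. For hardness, we choose a prefix $P$ and terms $a,b$ that represent the two letters.

In case 1, take $P=\mathsf{nil}$, $a=\pi(\mathsf{id})$ and $b=\epsilon(\mathsf{id})$. If $\Sigma$ has one state, the same terms can be written without $\mathsf{id}$.

If $|\Sigma|=k\ge2$, take test variables $p_1,\dots,p_k$. Let $t_i$ be the test that $p_i$ holds and every other $p_j$ fails. Put
$$P=t_k;\alpha;t_{k-1};\alpha;\cdots;\alpha;t_1,\qquad
a=t_1;\pi;t_2;\pi;t_1,\qquad b=t_1;\epsilon;t_2;\epsilon;t_1 .$$
If $P$ has a terminated trace, these $k$ disjoint tests are all non-empty. Each then holds in exactly one state.

In all cases, let $\sigma$ be the last state of a terminated trace of $P$. From $\sigma$, each of $a$ and $b$ has exactly one terminated trace. These two traces are different, have the same length and end in $\sigma$. They therefore code words over $\Gamma$ injectively as paths from $\sigma$.

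Translate an expression $e$ of Lemma 11 into a term $\hat e$. Replace $0,\#,X$ by $a,b,x$, and replace union, intersection, concatenation, star and $\omega$-power by $\sqcap$, $\sqcup$, $;$, ${}^\star$ and ${}^\infty$. Given a valuation, let $X$ be the set of words whose codes from $\sigma$ are terminated in $x$.

The variable occurs only in intersections with regular sets of non-empty finite words. These intersections translate to commands with no aborted or infinite traces. Also, no operand of ${}^\infty$ has an empty terminated trace. By induction and Lemma 2, $\hat L$ and $\hat R$ never abort, and their infinite traces from $\sigma$ are exactly the codes of $L$ and $R$.

Now consider the law
$$\alpha^\star\sqcap P;\hat R\;\sqsubseteq\;P;\hat L. \tag{3}$$
Every finite trace on the right belongs to $\alpha^\star$. Hence (3) is valid if $L\subseteq R$ for every $X$.

Conversely, suppose that the inclusion fails for some $X$. Choose the tests so that $P$ can terminate, in a state $\sigma$. Let $x$ be the least command containing the terminated codes of $X$ from $\sigma$. In case 3 these codes never stutter, so Lemma 5 lets us make $x$ invariant.

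Append the code of a word in $L\setminus R$ to a terminated path of $P$. All terminated paths of $P$ have the same length, so the resulting trace refutes (3). Lemma 11 and Finkel's theorem complete the proof. □

**Corollary 13 (no-axiomatisation).** *In the cases of Theorem 12, no recursively enumerable proof system is sound and complete. Nor is any system with an arithmetical set of rules, each having countably many premises.*

**Proof.** The theorems of such a system form a $\Pi^1_1$ set, whereas a $\Pi^1_2$-complete set is not $\Pi^1_1$. □

The reduction uses neither $\parallel$ nor $\Cap$. It needs only the lattice operations, sequential composition, iteration and two fixed steps. It therefore also applies to traces of events, using $\pi(e)$ and $\epsilon(e)$ for one named event $e$.

## 7. Recursion

The algebra of [1] admits general fixed points. They make variables unnecessary in the construction of a ruler, and they allow a universal condition on the runs of an automaton.

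We use a further fact from [7, Section 3], obtained by composing the three coding lemmas there. From a $\Sigma^1_1$ set $A\subseteq\{0,1\}^\omega$, one can compute a real-time one-counter Büchi automaton over seven letters that rejects exactly the words $\mathrm{code}(\xi)$ with $\xi\notin A$. The word $\mathrm{code}(\xi)$ contains the bits of $\xi$, in order and at fixed positions. Its other positions contain fixed padding letters, which are distinct from the bits.

**Theorem 14 (recursion).** *With recursion, validity over any non-empty state space is $\Pi^1_3$-complete. Hardness holds for variable-free refinements whose only atomic steps are $\pi$ and $\epsilon$.*

**Proof.** The upper bound is Lemma 17. By Lemma 3, applied to the morphism onto the one-state frame, a refinement of the stated kind has the same truth value over every state space. We may therefore identify paths with words over $\{\pi,\epsilon\}$.

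*The automaton.* Write a $\Pi^1_3$ sentence as
$$\forall\beta\,\exists\gamma\;(\beta\oplus\gamma\notin A),$$
where $\oplus$ interleaves two binary sequences and $A$ is $\Sigma^1_1$.

Construct a real-time one-counter Büchi automaton $\mathcal B$ that reads pairs $(z,y)$ of binary sequences in groups of three positions. Each group of $y$ names one of the seven letters, under a fixed surjection. The automaton accepts if the named word is accepted by the automaton for $A$. It also accepts if some group names a bit of $\beta$ that differs from the first $z$-bit of that group. Bits of $\beta$ are recognised by counting the non-padding letters modulo two.

Thus $\mathcal B$ rejects exactly when $y$ names $\mathrm{code}(\beta\oplus\gamma)$, where $\beta\oplus\gamma\notin A$ and $\beta$ is read from a fixed infinite set of positions of $z$. The sentence is therefore equivalent to
$$\text{for every $z$ there is a $y$ such that $\mathcal B$ rejects $(z,y)$.} \tag{4}$$

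*The rulers.* Use the four letters
$$0=\epsilon;\epsilon;\epsilon,\qquad \#_0=\pi;\pi;\epsilon,\qquad \#_1=\pi;\epsilon;\pi,\qquad \diamond=\pi;\pi;\pi .$$
Put $D=\#_0\sqcap\#_1$ and $s=D\sqcap\diamond$. Let $C$ be the least fixed point of $x\mapsto s\sqcap0;x;0$. It has no aborted or infinite traces, and its terminated traces are the words in Lemma 10. By the argument for (2), the infinite traces of
$$K=(C;0;s)^\infty\;\sqcup\;s;(C;0;s)^\infty$$
are exactly the rulers.

Let $W(z,y)$ be the ruler with $s_{2j}=\#_{z_j}$ and $s_{2j+1}=\#_{y_j}$. Let $V(z)$ be the ruler with $s_{2j}=\#_{z_j}$ and $s_{2j+1}=\diamond$. The infinite traces of
$$I=K\sqcup(D;0^\star;\diamond;0^\star)^\infty$$
are exactly the words $V(z)$.

*Rejection.* Consider a transition $t$ of $\mathcal B$ from $q$ to $q'$ that reads $(a,b)$ and adds $d$. Define $Z_t$ as in Lemma 11. Let $N_t$ be a term whose infinite traces are the words over the four letters that have no prefix in $Z_t\#_a0^*\#_b$. This language is $\omega$-regular.

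For vectors $\mathbf x,\mathbf y$ of commands indexed by the control states, put
$$\Phi_q(\mathbf x,\mathbf y)=\bigsqcup_{t\text{ from }q}\big(N_t\sqcap C;C;0^{1-d};e_t\big),$$
where $e_t=\mathbf x_{q'}$ if $q'$ is accepting, and $e_t=\mathbf y_{q'}$ otherwise. Take the greatest fixed point in $\mathbf y$, and then the least fixed point in $\mathbf x$. Let $T$ be the component at the initial state. Bekić's rule for eliminating simultaneous fixed points turns $T$ into a term.

Taking infinite traces preserves unions and intersections. It also turns prefixing by $C;C;0^{1-d}$ into concatenation of languages. It therefore commutes with these fixed points.

The suffix of $W(z,y)$ at cut $(j,c)$ belongs to $N_t$ exactly when $t$ is disabled at time $j$ with counter value $c$. If $t$ is enabled, Lemma 10 leads to the cut of the successor configuration.

On these suffixes, $\Phi$ thus requires every accepting successor to lie in $\mathbf x$ and every other successor to lie in $\mathbf y$. Its nested fixed point is the standard description of the configurations from which no run visits accepting states infinitely often. Hence $W(z,y)\in T$ exactly when $\mathcal B$ rejects $(z,y)$.

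*The refinement.* The command $T'=T\sqcup K\sqcup(0\sqcap D)^\infty$ never aborts. Its infinite traces are the words $W(z,y)$ for which $(z,y)$ is rejected. The infinite traces of $T'\parallel\alpha^\omega$ are obtained from these by changing any number of labels from $\epsilon$ to $\pi$.

Such changes turn $W(z',y)$ into $V(z)$ exactly when $z'=z$. Indeed, neither of $\#_0,\#_1$ can become the other, while both can become $\diamond$. All finite traces of $I$ lie in $\alpha^\star$. Therefore
$$\alpha^\star\sqcap(T'\parallel\alpha^\omega)\;\sqsubseteq\;I$$
holds exactly when (4) does. □

**Corollary 15 (constructibility).** *There is a variable-free refinement that is equivalent, provably in ZFC, to the statement that every real is constructible. If ZFC is consistent, it neither proves nor refutes this refinement.*

**Proof.** The constructible reals form a $\Sigma^1_2$ set [8, Chapter 25], so the statement is $\Pi^1_3$. It holds in Gödel's constructible universe and fails after adding a Cohen real. Apply the construction of Theorem 14. □

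## 8. Related work

Completeness theorems are known for Kleene algebra [9], for a corrected axiomatisation of synchronous Kleene algebra [10], and for concurrent Kleene algebra without parallel iteration [11]. They concern finite words or pomsets generated by atomic letters. Here variables stand for whole commands, which may overlap, abort or run forever.

The closest decidability results concern identities whose variables range over all languages. Meyer and Rabinovich [12] treat shuffle, and Brunet [13] treats intersection and mirror image. The idea of exposing the start and end of each occurrence comes from work on shuffle identities and action refinement. The use of a canonical instance also appears in Esparza and Rubio's treatment of contextual formulas [14]. Theorem 6 combines these ideas with synchronisation, nameable stuttering, abort and infinite traces.

Stuttering invariance is a long-standing principle of Lamport's approach to specification [15], and closure under stuttering is part of Brookes's fully abstract semantics [16]. Theorems 8 and 12 give it a further role, as a condition on variables that makes the laws decidable.

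Passing a counter between consecutive blocks of growing length is a technique from Finkel's work [7], on which both high lower bounds rely. Freydenberger [17] obtained undecidability for regular expressions with a single back-reference variable. Our variable ranges over languages and is universally quantified, so its contents have to be forced by the law itself. That is the purpose of Lemma 11.

Mere undecidability for recursion already follows from context-free inclusion; see [18] for results on algebraic theories with fixed points. Finkel [19] found other properties of $\omega$-languages that depend on the model of set theory. Corollary 15 obtains such dependence for a single refinement.

## 9. Conclusion

The laws of the trace model of synchronous program algebra cannot be completely captured by any effective set of axioms. The obstruction is present with one command variable and two atomic steps. With recursion, even the truth of a closed refinement can depend on set theory.

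Decidability is recovered for iterative laws over infinite state spaces, provided that variables cannot count stuttering steps or that the law does not mention the identity relation. A single finite-state instance then settles each law, and this covers the rely, guarantee and parallel introduction laws of [1].

Two questions remain open here. We have not given a finite axiomatisation of the decidable classes, and the decision procedure does not cover relational composition or transitive closure inside postconditions.

## Appendix. Deferred proofs

Encode a trace of $H$ as an infinite word: its start vertex, then its steps, and then, if it is finite, its tag repeated forever.

**Lemma 16 (automata).** *Büchi automata for the encodings of $S[M]$ and $I[M]$ can be constructed in time exponential in a polynomial in $n$.*

**Proof.** We use an intermediate kind of automaton. It has an initial state, sets of *final* and *recurrent* states, and an *abort state* $z$. The state $z$ is both final and recurrent, and its only transitions are a self-loop for every step. A transition either reads a step, or is silent and guarded by the current vertex of the path.

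The automaton accepts:

- $u\circ$ if some run reads $u$;
- $u\checkmark$ if such a run ends in a final state;
- $u\dagger$ if such a run ends in $z$;
- an infinite path if some run reads all of it and visits recurrent states infinitely often.

The accepted traces always form a command. The constants of the language need a bounded number of states.

*Variables.* For $M(x)$, use an initial state, a state $(\ell,o)$ for each occurrence $\ell$ of $x$ and each outcome $o$, and states $\mathit{done}_o$. All of these loop on stuttering steps.

From the initial state, pass silently to $\mathit{done}_o$ if $o\in F(x)$. Alternatively, read a moving step whose $\ell$-mark has the matching label, outcome $o$ and the start bit set. This leads to $\mathit{done}_o$ if the stop bit is set, and to $(\ell,o)$ otherwise. From $(\ell,o)$, treat moving steps in the same way, but require the start bit to be clear.

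Make $\mathit{done}_\checkmark$ final and identify $\mathit{done}_\dagger$ with $z$. When $o$ is a set of labels, add a fixed-size Büchi monitor checking that exactly these labels occur infinitely often. In $(\ell,o)$, the monitor also checks that there are infinitely many moving steps. It can be chosen to have a run on every finite word, so it removes no incomplete traces. In total there are $O(m+1)$ states.

*Binary operators.* In the first two constructions, identify the abort states of the operands.

- For $\sqcap$, add a new initial state with silent transitions to both initial states.
- For $;$, connect the final states of the first operand, other than $z$, silently to the initial state of the second, and make them non-final.
- For $\sqcup$, take the product, with the usual extra bit for two Büchi conditions. Steps are read jointly and silent transitions separately. A pair is final if both components are, and $(z,z)$ is the abort state.
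- For $\parallel$ and $\Cap$, take the same product but combine labels by $\otimes$. Add a new abort state, reached silently from every pair with a component $z$.

*Iterations.* For $c^\star$, take two copies of the automaton for $c$ that share $z$. Add a new state $s$, both initial and final, with silent transitions to the initial states of both copies. In the first copy, connect the final states other than $z$ silently to $s$, and leave no state other than $z$ final or recurrent. Keep the second copy unchanged.

For $c^\omega$, also make $s$ recurrent. Add a silent transition from $s$ to $z$ at every vertex where $c$ has an empty terminated trace. These vertices are found by reachability along silent transitions. Lemma 2 shows that both constructions are correct.

Each operator gives at most a constant times the product of the operand sizes, so there are $2^{O(n\log n)}$ states. To obtain an ordinary Büchi automaton, record the current vertex, remove silent transitions while retaining visits to recurrent states, and add states that read the tags. This costs a polynomial in the number of states and the size of $H$. □

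**Lemma 17 (upper-bounds).** *Fix any state space, and either arbitrary or invariant valuations. The valid laws without recursion form a $\Pi^1_2$ set. With recursion they form a $\Pi^1_3$ set.*

**Proof.** The least command containing a set $D$ of traces consists of $\top$, the members of $D$, their incomplete prefixes, and the extensions of its aborted members. The least invariant command containing $D$ has the same description in terms of reducts.

These descriptions show that a valuation over $\Sigma'\subseteq\Sigma$ is the pull-back of a valuation of the same kind over $\Sigma$. A trace visits only countably many states. By Lemma 3, validity over an infinite state space is therefore the same as validity over $\mathbb N$.

Assume now that $\Sigma$ is countable. Call a valuation *coded* if each of its commands is generated, in the appropriate sense above, by a countable set of traces. Such a valuation is described by a real, and membership in its commands is arithmetical in that real.

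*Without recursion.* Given a counterexample, apply Lemma 4 to the occurrences in $I$. Replace each assigned command by the command generated by the images of its witnesses. The trace remains in $I$, and by monotonicity it remains outside $S$. So coded valuations suffice.

For a coded valuation, membership of a trace in a term is $\Sigma^1_1$. This follows by induction, because the operator definitions and Lemma 2 use only existential quantification over sequences of traces, number quantifiers and positive Boolean operations. Failure of a law thus has the form $\exists\text{ real}\,(\Sigma^1_1\wedge\Pi^1_1)$, which is $\Sigma^1_2$.

*With recursion.* Extend the defining clauses of the operators to arbitrary sets of traces, and add $\top$ to the body of each least fixed point. This does not change the values of terms, since the approximants starting from $\top$ or $\bot$ are commands.

Membership is then described by the usual parity game for nested fixed points [20], whose positions are pairs of a trace and a subterm. At an operator, the prover chooses a clause and the at most two pieces that it requires. The refuter chooses one of those pieces.

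The refuter has at most two choices at any move, so a strategy for the prover from a given position is a countable tree. It consults only countably many traces of the assigned commands. As before, coded valuations therefore suffice.

For a coded valuation, the statement that every branch of a strategy is winning is $\Pi^1_1$. Membership is consequently $\Sigma^1_2$. Failure of a law has the form $\exists\text{ real}\,(\Sigma^1_2\wedge\Pi^1_2)$, which is $\Sigma^1_3$. □

Theorem 1 follows from Theorems 8, 12 and 14, together with Lemma 17.
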